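\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}
\newtheorem{ej}[teo]{Example}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\ext}{Ext}

\title{On infinite syzygies over algebras of $\Omega^n$-finite
representation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \cite{BM}, M. Barrios and G. Mata describe the subcategory
$\Omega^{\infty}(\md A)$, for an Artin algebra $A$ of $\Omega^n$-finite
representation type, in terms of projective and $\Omega$-periodic modules.
We give a proof of their theorem that uses only projective covers and the
Krull-Schmidt theorem. It rests on the observation that a non periodic module
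occurs at most once among the syzygies of a given module. The same argument
shows that all $\Omega$-periodic $A$-modules have a common period. We end with
two examples on the role of direct summands.
\end{abstract}

\noindent\textbf{Keywords} Syzygy finite algebra, periodic module,
Co-Gorenstein algebra.

\noindent\textbf{Mathematics Subject Classification} 16G10, 16E05.

\section{Introduction}

Much of the work on syzygies over Artin algebras has been motivated by the
Finitistic Dimension Conjecture (FDC\footnote{The finite projective dimensions
of finitely generated $A$-modules are bounded.}), the Generalized Nakayama
Conjecture (GNC\footnote{No simple $A$-module $S$ has $\ext^i_A(S,A)=0$ for all
$i\geq 0$.}) and the Nakayama Conjecture (NC\footnote{If $A$ has infinite
dominant dimension, then $A$ is self-injective.}). Counterexamples to the three
were recently announced in \cite{O1,O2}.

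One object that appears in this setting is the subcategory
$\Omega^{\infty}(\md A)$ of modules with a coresolution by projective modules
(Definition \ref{defs}). When all its objects are Gorenstein projective, $A$ is
called Co-Gorenstein, following A. Beligiannis \cite{B}. In \cite{KM},
S. Kvamme and R. Marczinzik formulate a conjecture on these algebras that lies
between the GNC and the NC. In \cite{BM}, M. Barrios and G. Mata determine
$\Omega^{\infty}(\md A)$ for syzygy finite algebras, and use the answer to
decide which truncated path algebras are Co-Gorenstein.

Our purpose is to give a simpler proof of their main theorem,
\cite[Theorem 3.9]{BM}.

\medskip
\noindent\underline{\textbf{Theorem \ref{main}}}
Let $A$ be an Artin algebra of $\Omega^n$-finite representation type. The
objects of $\Omega^{\infty}(\md A)$ are exactly the direct sums of an
$\Omega$-periodic module and a projective module.
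\medskip

In \cite{BM} the conclusion is worded as an alternative between projective and
$\Omega$-periodic. With minimal syzygies, sums of the two kinds must be allowed
(Example \ref{ex1}). Corollary \ref{wording} recovers the original wording for
modules without projective summands, and for all modules if syzygies need not
be minimal.

The proof in \cite{BM}, the only earlier one that we know, looks for a
repetition along the coresolution of the module. It splits modules into parts
of finite and infinite projective dimension, and bounds the second part by a
counting function that does not decrease under $\Omega$. This gives a
repetition up to summands of finite projective dimension, which are then
handled using the finiteness of the finitistic dimension. In
\cite[Proposition 7.1]{G}, E. Godelle proves an analogous statement for
substitutions on words, and also obtains a common period. His proof makes a
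similar distinction, between mortal and immortal letters. In
\cite[Theorem 1.3]{RZ}, C. M. Ringel and P. Zhang prove a related periodicity
theorem for modules $M$ with $\ext^i_A(M,A)=0$ for all $i\geq 1$.

In this article we follow instead the projective resolutions of finitely many
fixed modules. A non periodic module occurs at most once as a syzygy in each of
them, and this alone gives the result (Lemma \ref{key}). No projective
dimension, finitistic dimension or counting function is involved. The idea of
asking for the last occurrence of a module in a resolution is not new: for
direct summands of syzygies, it is the contingency of K. R. Goodearl and
B. Huisgen-Zimmermann \cite[Definitions 2.1]{GH}. Here we apply it to whole
syzygies. None of the results mentioned above is used in the proofs.

\section{Preliminaries}

\subsection{Notation and definitions}

Throughout, $A$ is an Artin algebra, and modules are objects of $\md A$, the
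category of finitely generated right $A$-modules. We write $\Omega(M)$ for the
kernel of a projective cover of $M$, and $\Omega^k(\md A)$ for the class of
modules isomorphic to $\Omega^k(M)$ for some $M$. Direct summands are
considered up to isomorphism, and they may be decomposable.

\begin{defi}\label{defs}\leavevmode
\begin{itemize}
\item $A$ is of \textbf{$\Omega^n$-finite representation type} if the modules
in $\Omega^n(\md A)$ have, altogether, only finitely many indecomposable direct
summands. In that case we call these summands $X_1,\ldots,X_r$.

\item A module $M$ belongs to $\Omega^{\infty}(\md A)$ if there is an exact
sequence $0\to M\to P_0\to P_1\to\cdots$ with every $P_j$ projective.

\item A module $M$ is \textbf{$\Omega$-periodic} (for short, periodic) if
$\Omega^m(M)\cong M$ for some $m\geq 1$, called a period of $M$. This includes
$M=0$.
\end{itemize}
\end{defi}

\subsection{Syzygies and direct summands}

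We need three textbook facts (see Chapters I and II of \cite{ARS}).

\begin{obs}\label{facts}\leavevmode
\begin{enumerate}
\item $\Omega$ commutes with finite direct sums and vanishes on projective
modules. In particular, a finite direct sum of periodic modules is periodic:
take a common multiple of their periods.

\item If $0\to M\to P\to C\to 0$ is exact and $P$ is projective, then
$M\cong\Omega(C)\oplus P'$ with $P'$ projective. Indeed, $P\to C$ is the direct
sum of a projective cover of $C$ and a map $P'\to 0$.

\item By the Krull-Schmidt theorem, a module has only finitely many direct
summands.
\end{enumerate}
\end{obs}

\section{Periodicity of infinite syzygies}

This section contains the proof of the theorem, followed by two consequences
and two examples.

\begin{lema}\label{key}
Let $A$ be of $\Omega^n$-finite representation type, and let $N$ belong to
$\Omega^j(\md A)$ for every $j\geq 1$. Then $N$ is a direct sum of periodic
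modules of the form $\Omega^k(X_i)$. In particular, $N$ is periodic.
\end{lema}

\begin{proof}
A non periodic module $D$ occurs at most once in each sequence
$$X_i,\ \Omega(X_i),\ \Omega^2(X_i),\ \ldots,$$
because $D\cong\Omega^a(X_i)\cong\Omega^b(X_i)$ with $a<b$ gives
$\Omega^{b-a}(D)\cong D$. Since $N$ has only finitely many direct summands, we
can therefore choose $k\geq 1$ such that none of
$\Omega^k(X_1),\ldots,\Omega^k(X_r)$ is a non periodic direct summand of $N$.

Write $N\cong\Omega^k(\Omega^n(C))$. As $\Omega^n(C)$ is a direct sum of copies
of the $X_i$, the module $N$ is a direct sum of copies of the $\Omega^k(X_i)$.
Those that appear are periodic, by the choice of $k$.
\end{proof}

\begin{teo}\label{main}
Let $A$ be of $\Omega^n$-finite representation type. A module $M$ belongs to
$\Omega^{\infty}(\md A)$ if and only if $M\cong N\oplus P$ with $N$ periodic
and $P$ projective.
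\end{teo}

\begin{proof}
($\Rightarrow$) Cut the sequence $0\to M\to P_0\to P_1\to\cdots$ into short
exact sequences $0\to C_j\to P_j\to C_{j+1}\to 0$, with $C_0=M$. By Remark
\ref{facts}, $C_j\cong\Omega(C_{j+1})\oplus P'_j$ with $P'_j$ projective, and
hence $\Omega(C_j)\cong\Omega^2(C_{j+1})$. Thus $M\cong N\oplus P'_0$, where
$$N=\Omega(C_1)\cong\Omega^2(C_2)\cong\Omega^3(C_3)\cong\cdots,$$
and $N$ is periodic by Lemma \ref{key}.

($\Leftarrow$) If $\Omega^m(N)\cong N$, the minimal projective resolution of
$N$ gives an exact sequence
\begin{equation}\label{seq}
0\to N\to Q_{m-1}\to\cdots\to Q_0\to N\to 0
\end{equation}
with every $Q_j$ projective. Splicing copies of it, we get an exact sequence
$0\to N\to Q_{m-1}\to\cdots\to Q_0\to Q_{m-1}\to\cdots$. Adding the identity of
$P$ to the map $N\to Q_{m-1}$ shows that
$N\oplus P\in\Omega^{\infty}(\md A)$.
\end{proof}

The next statement translates the theorem into the wording of \cite{BM}.

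\begin{coro}\label{wording}
Let $A$ be of $\Omega^n$-finite representation type. For any module $M$, the
following are equivalent:
\begin{enumerate}
\item $M\in\Omega^{\infty}(\md A)$.
\item There is an exact sequence $0\to M\to P_{m-1}\to\cdots\to P_0\to M\to 0$
with $m\geq 1$ and every $P_j$ projective.
\end{enumerate}
If $M$ is indecomposable, or has no nonzero projective direct summand, they are
also equivalent to:
\begin{enumerate}
\item[3.] $M$ is projective or $\Omega$-periodic.
\end{enumerate}
\end{coro}

\begin{proof}
Assume 1, and write $M\cong N\oplus P$ as in Theorem \ref{main}. Take the
sequence \eqref{seq} for a period $m\geq 2$. Adding the identity of $P$ to both
$N\to Q_{m-1}$ and $Q_0\to N$ gives 2. Under the extra hypothesis, $N=0$ or
$P=0$, which gives 3. Conversely, 2 implies 1 by splicing, and 3 implies 1 by
Theorem \ref{main}.
\end{proof}

Since the modules $X_i$ depend only on $A$ and $n$, Lemma \ref{key} gives more
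than the theorem requires.

\begin{coro}\label{uniform}
Let $A$ be of $\Omega^n$-finite representation type. There are finitely many
periodic modules such that every periodic module is a direct sum of copies of
them. In particular, all periodic $A$-modules have a common period.
\end{coro}

\begin{proof}
A periodic module lies in every $\Omega^j(\md A)$, so by Lemma \ref{key} it is
a direct sum of periodic terms of the $r$ sequences
$(\Omega^k(X_i))_{k\geq 0}$. A sequence that reaches a periodic term repeats
cyclically from there on, so these terms fall into finitely many isomorphism
classes. A common multiple of their periods is a period of every periodic
module.
\end{proof}

Our first example shows that both summands in Theorem \ref{main} may be needed
at once.

\begin{ej}\label{ex1}
Let $\Bbbk$ be a field, $A=\frac{\Bbbk[x]}{\langle x^2\rangle}$, and $S$ the
simple $A$-module. The algebra $A$ has finite representation type and
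$\Omega(S)\cong S$, so $M=S\oplus A$ belongs to $\Omega^{\infty}(\md A)$.
However, $M$ is not projective, and $\Omega^m(M)\cong S\ncong M$ for every
$m\geq 1$.
\end{ej}

The second one shows why, in Lemma \ref{key}, the modules $\Omega^k(X_i)$ are
kept whole rather than split into indecomposable summands.

\begin{ej}\label{ex2}
Let $A=\frac{\Bbbk Q}{J^2}$, where $J$ is the ideal generated by the arrows of
$$Q=\qquad\xymatrix{1\ar@(ul,dl)[]\ar[r] & 2\ar[r] & 3.}$$
First syzygies are semisimple, so $A$ is of $\Omega^1$-finite representation
type. The simple modules satisfy
$$\Omega(S_1)\cong S_1\oplus S_2,\qquad \Omega(S_2)\cong S_3,\qquad
\Omega(S_3)=0.$$
Hence $N=\Omega^2(S_1)\cong S_1\oplus S_2\oplus S_3$ satisfies
$\Omega(N)\cong N$, although none of its indecomposable summands is periodic.
\end{ej}

\end{document}
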